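\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\QM}{\mathfrak{Q}}
\newcommand{\smon}{\mathbb{S}}
\newcommand{\bases}{\mathbb{B}}
\newcommand{\git}{/\!\!/}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Uref}{\Upsilon^{\mathrm{ref}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
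\DeclareMathOperator{\grdim}{grdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Twisted Quasimaps and Tilting Modules via Toric Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of McBreen, Sheshmani and Yau which computes the Betti numbers of twisted quasimap spaces of a hypertoric variety from a tilting module on the periodic Coulomb branch. To each chamber of the periodic arrangement we attach a projective toric variety, and we check directly that the sum of their cohomology groups is the tilting module. Closures of cells give the Verma filtration, and Poincar\'e duality gives the dual filtration. The quasimap spaces are among these toric varieties, so the theorem follows, as does the closed formula for the generating function. The argument uses no loop spaces, Koszul duality or Ringel duality.
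\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic resolutions are expected to come in dual pairs $X, X^!$, whose categories $\cO$ are Koszul dual \cite{BLPW16}. For hypertoric varieties this was established by Braden, Licata, Proudfoot and Webster \cite{GDKD, HCO}. One also expects curve counts on $X$ to be visible in the representation theory of the quantization of $X^!$.

McBreen, Sheshmani and Yau \cite{MSY} proved a statement of this second kind. Let $X$ be a hypertoric variety with gauge torus $G$, and let $\QM_\gamma$ be the moduli space of stable twisted quasimaps from $\PP^1$ to $X$ of degree $\gamma \in \fg_\Z = \HH_2(X,\Z)$. They compare the series
\[ \Uref(z,\tau) = \sum_{\gamma \in \fg_\Z} \sum_j (-\tau)^j \dim \HH^j(\QM_\gamma, \C)\, z^\gamma \]
with an indecomposable tilting module $T^!_{\nu(\alpha_+^0)}$ over the quantization of a periodic version $\per X^!$ of $X^!$. In this paper we give a simpler proof of their main theorem.

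\begin{theorem}[{\cite[Theorem 1.1]{MSY}}; Theorem \ref{thm:main} below] \label{thm:main0}
\[ \Uref(z,\tau) = \sum_{\gamma \in \fg_\Z} \grdim \left( e_{\partial\gamma \cdot \alpha_-^\infty} T^!_{\nu(\alpha_+^0)} \right) z^\gamma \tau^{-d_\gamma}. \]
\end{theorem}

Their closed formula comes out of the same argument.

\begin{theorem}[{\cite[Theorem 1.2]{MSY}}; Theorem \ref{thm:explicit} below]
\[ \Uref(z,\tau) = \sum_{b \in \bases^!} \ \sum_{s \in \smon^b_{\alpha_+},\, r \in \smon^b_{\alpha_-}} \tau^{\psi_b(r+s,s)} z^{\phi_b(s+r)}. \]
\end{theorem}

The notation is explained in Section \ref{sec:periodic}, where Remarks \ref{rem:shift} and \ref{rem:signs} compare normalizations with \cite{MSY}.

The original proof writes $\QM_\gamma$ as an intersection of lagrangians in a loop space, and interprets its cohomology as an Ext group. Koszul duality turns this group into a piece of a quiver algebra, and Ringel duality turns that piece into a weight space of the tilting module. The shortest route we know through the literature omits the Ext groups. It still needs the isomorphism between the quiver algebra of an arrangement and the convolution algebra of its Gale dual, and the effect of twisting functors on projective modules \cite[Theorem 6.1, Lemma 6.4, Theorem 6.10]{GDKD}.

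We use none of these results, and instead write the tilting module down. Fix a compact chamber $C$ of an arrangement, and label each chamber by the set $S$ of hyperplanes separating it from $C$. The normals $a_i$ of these hyperplanes are characters of $G$, and define a projective toric variety $Y_S = \C^S \git G$. The module is
\[ M = \bigoplus_S \HH^\bullet(Y_S). \]
Crossing a wall towards $C$ acts by restriction, and crossing it away from $C$ acts by pushforward. The main observation is that the vertices of the arrangement cut all the $Y_S$ into cells at once, and that the closures of the cells belonging to one vertex form a basis of one Verma subquotient. The proof may be summarized as follows.
\[
\begin{array}{rcl}
\text{cells of } Y_S & \Longrightarrow & M \text{ has a Verma filtration} \\
\text{Poincar\'e duality on } Y_S & \Longrightarrow & M \text{ is self-dual} \\
\HH^\bullet(Y_S) \text{ is a local ring} & \Longrightarrow & M \text{ is indecomposable}
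\end{array}
\]
In the periodic arrangement, the lattice translates of $C$ have $Y_S = \QM_\gamma$, and Theorem \ref{thm:main0} follows. Apart from the facts needed to define the tilting module (Sections \ref{sec:quiver} and \ref{sec:tiltingdef}), we use only textbook geometry. The interpretation by Ext groups in \cite{MSY} has its own interest, and we do not reprove it.

Several of our ingredients are due to others. The closest earlier work is \cite{GDKD}. Restriction and pushforward between toric varieties define the convolution algebra of that paper. The Verma multiplicities we find are those of its Lemma 6.4, and the device of identifying Verma subquotients by counting dimensions also comes from there. Self-duality is deduced from compactness in the proof of its Theorem 6.10, using Gorenstein rings. On a single $Y_S$, our cells are the usual cells of a projective toric variety \cite[Section 5.2]{FuToric}.

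For flag varieties, Finkelberg and Kuznetsov \cite{FK} conjectured that the total cohomology of the Laumon spaces is tilting, and suggested that a well-chosen cell decomposition might help to prove it. Our argument carries out this suggestion in the hypertoric setting. Other modules built from quasimap spaces appear in \cite{BDGHK, Shen, BT}.

The paper is organized as follows. Section \ref{sec:arr} constructs the varieties $Y_S$ and their cells. Section \ref{sec:cat} recalls category $\cO$ and shows that $M$ is the tilting module. Section \ref{sec:qm} describes the quasimap spaces, and Section \ref{sec:periodic} specializes to the periodic arrangement and deduces both theorems.

\section{Hyperplane arrangements and toric varieties} \label{sec:arr}

Fix the data defining $X$: a finite set $E$, an exact sequence of tori
\[ 1 \to G \to (\C^\times)^E \to T \to 1, \]
and a character $\eta$ of $G$. Put $\rho = \rk G$. Let $\partial : \fg_\Z \to \Z^E$ be the map on cocharacters, and let $\chi_e$ be its coordinates. We write $\gamma_e = \chi_e(\gamma)$, and $|m| = \sum_e |m_e|$ for $m \in \Z^E$. We make the usual assumptions ensuring that $X$ is smooth.
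\begin{itemize}
\item \emph{Unimodularity:} any $\rho$ linearly independent $\chi_e$ form a basis of $\fg_\Z^\vee$.
\item \emph{Genericity:} $\eta$ is not in the span of fewer than $\rho$ of the $\chi_e$.
\end{itemize}
All cohomology has complex coefficients.

\subsection{Chambers and vertices} \label{sec:chambers}

Let $(\ell_i)_{i \in I}$ be a finite family of affine functions on $\fg_\R$, with linear parts $a_i \in \{\pm\chi_e\}$. We assume that the arrangement of hyperplanes $\ell_i = 0$ is \emph{simple}: at any point, the $\ell_i$ which vanish have independent linear parts. We also assume that
\[ C = \{ x \mid \ell_i(x) < 0 \text{ for all } i \} \]
is nonempty and has compact closure.

We record a sign vector by the set $S \subset I$ where it is positive. We call $S$ a \emph{chamber} if the region where the $\ell_i$ have these signs is nonempty. In that case $S$ is the set of hyperplanes separating this region from $C$. A chamber is \emph{bounded} if $-\eta$ is bounded above on it.

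A \emph{base} is a subset $b \subset I$ such that $(a_i)_{i \in b}$ is a basis of $\fg^\vee$. Its hyperplanes meet in a vertex $H_b$, which lies on no other hyperplane. Write $\eta = \sum_{i \in b} c_i a_i$. No $c_i$ vanishes, by genericity, and
\begin{equation} \label{eq:height}
\eta(x) - \eta(H_b) = \sum_{i \in b} c_i\, \ell_i(x).
\end{equation}
Hence exactly one chamber has its $\eta$-minimum at $H_b$, namely
\[ \mu(b) = \{ i \in b \mid c_i > 0 \} \cup \{ i \mid \ell_i(H_b) > 0 \}. \]
The map $\mu$ is a bijection from bases to bounded chambers.

\begin{definition}
A base $b$ is \emph{positive} if all $c_i > 0$. In this case $\mu(b) = \{ i \mid \ell_i(H_b) \geq 0 \}$.
\end{definition}

\begin{lemma} \label{lem:LP}
\leavevmode
\begin{enumerate}
\item[(a)] If $b' \neq b$ are positive bases and $b' \subset \mu(b)$, then $\eta(H_{b'}) < \eta(H_b)$.
\item[(b)] Let $J \subset I$ be a subset of a chamber, containing some positive base. Then there is exactly one positive base $b$ with $b \subset J \subset \mu(b)$.
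\item[(c)] Exactly one positive base $\lambda$ satisfies $\mu(\lambda) = \lambda$. Its vertex is the maximum of $\eta$ on $\overline{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:height} to the base $b'$ and the point $x = H_b$. The terms on the right are nonnegative, and not all zero.

(b) The polyhedron $\{\ell_j \geq 0 \text{ for } j \in J\}$ is nonempty, because $J$ is a subset of a chamber. Since $J$ contains a positive base, the polyhedron contains no line, and $\eta$ is bounded below on it by \eqref{eq:height}. So $\eta$ attains its minimum at a vertex $H_b$ with $b \subset J$. Near $H_b$ the polyhedron is cut out by $\ell_i \geq 0$ for $i \in b$, so $b$ is positive by \eqref{eq:height}. As $H_b$ lies in the polyhedron, $J \subset \mu(b)$. Uniqueness follows from (a).

(c) For positive $b$, the equality $\mu(b) = b$ says that $H_b$ is a vertex of $\overline{C}$. By \eqref{eq:height}, a vertex of $\overline{C}$ maximizes $\eta$ exactly when its base is positive, and it is then the only maximum.
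\end{proof}

\subsection{Toric varieties from chambers}

A vector in a representation of $G$ is $\eta$-semistable exactly when $\eta$ lies in the cone generated by the weights of its nonzero components. Let $S \subset I$ be a subset of a chamber, let $G$ act on $\C^S$ with weights $a_i$, and put
\[ Y_S = \C^S \git_\eta G. \]
By Carath\'eodory's theorem and genericity, $w \in \C^S$ is semistable exactly when $\supp w$ contains a positive base. By unimodularity $G$ acts freely on such points. Thus $Y_S$ is either empty, or smooth and connected of dimension $|S| - \rho$.

Moreover $Y_S$ is projective. Indeed, take $x_0 \in C$ and a point $x$ at which $\ell_i > 0$ for all $i \in S$. Then $a_i(x - x_0) > 0$ for all $i \in S$, so the $G$-invariant functions on $\C^S$ are constant.

Characters of $G$ define line bundles on $Y_S$. Their first Chern classes make $\HH^\bullet(Y_S)$ an algebra over $\Sym \fg^\vee$, whose unit we denote by $1_S$. Write $a_J = \prod_{i \in J} a_i$. For $S' \subset S$, the subvariety $Y_{S'} \subset Y_S$ is cut out transversally by the coordinates $w_i$ with $i \in S \setminus S'$, and $w_i$ is a section of the line bundle of $a_i$. So for $f \in \Sym \fg^\vee$, restriction and pushforward are given by
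\begin{equation} \label{eq:gysin}
f 1_S \mapsto f 1_{S'}, \qquad f 1_{S'} \mapsto f\, a_{S \setminus S'} 1_S.
\end{equation}

We will use the following standard fact \cite[Example 19.1.11]{FuInt}. If a projective variety is filtered by closed subsets whose successive differences are affine spaces, then the closures of these affine spaces form a basis of its homology.

\begin{lemma} \label{lem:basis}
The classes $a_{S \setminus \mu(b)} 1_S$, where $b$ runs over the positive bases contained in $S$, form a basis of $\HH^\bullet(Y_S)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:LP}(b), $Y_S$ is the disjoint union of the cells
\[ U_b = \{ w \in \C^S \mid b \subset \supp w \subset \mu(b) \} / G. \]
Using $G \cong (\C^\times)^b$ to set $w_i = 1$ for $i \in b$, we see that $U_b$ is an affine space. Its closure is $Y_{S \cap \mu(b)}$, whose class is $a_{S \setminus \mu(b)} 1_S$ by \eqref{eq:gysin}. Any other cell $U_{b'}$ meeting this closure has $b' \subset \mu(b)$, so $\eta(H_{b'}) < \eta(H_b)$ by Lemma \ref{lem:LP}(a). Adding the cells in order of increasing $\eta(H_b)$ therefore filters $Y_S$ by closed subsets.
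\end{proof}

In particular $\HH^\bullet(Y_S)$ lies in even degrees and is a graded quotient of $\Sym \fg^\vee$. When nonzero it is a local ring, and hence an indecomposable $\Sym \fg^\vee$-module.

\section{Category $\cO$} \label{sec:cat}

We keep the arrangement of Section \ref{sec:chambers}. The first two subsections recall the definitions behind the right-hand side of Theorem \ref{thm:main0}. The third contains the main argument.

\subsection{The quiver algebra} \label{sec:quiver}

Take the tensor product over $i \in I$ of the path algebra of $\bullet \rightleftarrows \bullet$, graded by path length. It is free over the polynomial ring in the central elements $\theta_i$ given by changing the $i$th sign twice. A basis consists of the shortest paths $u_{S'S}$ from $S$ to $S'$, for $S, S' \subset I$. Let $R$ be the quotient in which the $\theta_i$ satisfy the linear relations of the $a_i$. Thus $R$ is the $\Sym \fg^\vee$-algebra with basis $u_{S'S}$ and products
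\begin{equation} \label{eq:relation}
u_{S''S'}\, u_{S'S} = a_{(S'' \sd S') \cap (S' \sd S)}\, u_{S''S},
\end{equation}
where $\sd$ is the symmetric difference and non-composable paths multiply to zero. We have $\deg u_{S'S} = |S' \sd S|$ and $\deg a_i = 2$. The elements $e_S = u_{SS}$ are orthogonal idempotents.

\begin{definition}
Let $e$ be the sum of the $e_S$ over all chambers, and let $A$ be the quotient of $eRe$ by the ideal generated by the idempotents of the unbounded chambers. Category $\cO$ is the category of finite dimensional $A$-modules.
\end{definition}

This is the quiver description of category $\cO$ for the quantized hypertoric variety of the arrangement, with cocharacter $-\eta$ \cite[Theorem 4.7]{HCO}. The weight spaces and gradings of \cite{MSY} are defined in terms of it. Replacing some $\ell_i$ by $-\ell_i$ gives an isomorphic graded algebra: multiply each arrow crossing that hyperplane by $\sqrt{-1}$.

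\subsection{Verma modules and tilting modules} \label{sec:tiltingdef}

Category $\cO$ is a highest weight category \cite[Theorem 5.23]{GDKD}. Its weights are the bounded chambers $\mu(b)$, and $\eta(H_b)$ strictly decreases as one goes up in the order. The standard, or Verma, module $V_b$ is presented by a generator $v = e_{\mu(b)} v$ and the relations
\[ u_{\mu(b) \sd \{i\},\, \mu(b)}\, v = 0 \qquad (i \in b). \]
The $\Sym \fg^\vee$-linear anti-involution $u_{S'S} \mapsto u_{SS'}$ defines a duality on $\cO$. It fixes the simple modules, so it exchanges standard and costandard modules.

A module is \emph{tilting} if it has both a standard and a costandard filtration. In any highest weight category, the indecomposable tilting modules $T_\beta$ are classified by their highest weights $\beta$, which occur with multiplicity one \cite{Ringel}. A grading on an indecomposable finite dimensional module is unique up to isomorphism and shift \cite[Lemma 2.5.3]{BGS}. As in \cite{MSY}, we place the line $e_\beta T_\beta$ in degree zero.

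We need only an upper bound on the size of a Verma module.

\begin{lemma} \label{lem:verma}
If $b$ is positive, then $\dim V_b$ is at most the number of chambers $S \supset b$.
\end{lemma}

\begin{proof}
Put $\beta = \mu(b)$ and let $i \in b$. By \eqref{eq:relation}, $a_i v = u_{\beta, \beta \setminus i}\, u_{\beta \setminus i, \beta}\, v = 0$. These $a_i$ span $\fg^\vee$, so the vectors $u_{S\beta}\, v$ span $V_b$ over $\C$. If some $i \in b$ is not in $S$, then $u_{S\beta}\, v = u_{S, \beta \setminus i}\, u_{\beta \setminus i, \beta}\, v = 0$.
\end{proof}

\subsection{Cohomology as a tilting module}

\begin{definition}
Let $M = \bigoplus_S \HH^\bullet(Y_S)$, summed over all chambers, with $\HH^j(Y_S)$ placed in degree $j + \rho - |S|$. Let $u_{S'S}$ act by restriction from $Y_S$ to $Y_{S \cap S'}$, followed by pushforward to $Y_{S'}$.
\end{definition}

Every class on $Y_S$ has the form $f 1_S$, and \eqref{eq:gysin} gives
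\begin{equation} \label{eq:action}
u_{S'S}(f 1_S) = f\, a_{S' \setminus S}\, 1_{S'}.
\end{equation}
This map has degree $2|S' \setminus S| + |S| - |S'| = |S' \sd S|$. The relations \eqref{eq:relation} follow from the identity
\[ a_{S'' \setminus S'}\, a_{S' \setminus S} = a_{(S'' \sd S') \cap (S' \sd S)}\, a_{S'' \setminus S}, \]
in which each side is the product of the $a_i$ such that $i$ is added at one of the two steps $S \to S' \to S''$. Finally, if $Y_S$ is nonempty then $S$ contains a positive base, and is bounded by \eqref{eq:height}. So $M$ is a graded $A$-module.

\begin{proposition} \label{prop:tilting}
With $\lambda$ as in Lemma \ref{lem:LP}(c), we have $M \cong T_\lambda$ as graded modules.
\end{proposition}

\begin{proof}
List the positive bases as $b_1, b_2, \ldots$ with $\eta(H_{b_j})$ nondecreasing. Put $\beta_j = \mu(b_j)$ and $v_j = 1_{\beta_j}$. By \eqref{eq:action}, Lemma \ref{lem:basis} says that the vectors
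\begin{equation} \label{eq:cellbasis}
u_{S\beta_j}\, v_j \qquad (S \text{ a chamber},\ b_j \subset S)
\end{equation}
form a basis of $M$.

\emph{$M$ has a Verma filtration.} Let $M_j$ be the submodule generated by $v_1, \ldots, v_j$. These submodules exhaust $M$. Let $i \in b_j$. Any $b_k$ contained in $\beta_j \setminus i$ has $k < j$, by Lemma \ref{lem:LP}(a), so the whole weight space $e_{\beta_j \setminus i} M$ lies in $M_{j-1}$. Thus $v_j$ satisfies the relations of $V_{b_j}$ modulo $M_{j-1}$, and we get a surjection $V_{b_j} \to M_j / M_{j-1}$. Lemma \ref{lem:verma} and the basis \eqref{eq:cellbasis} give $\sum_j \dim V_{b_j} \leq \dim M$. So all these surjections are isomorphisms.

\emph{$M$ is self-dual.} The Poincar\'e pairings of the $Y_S$ define a nondegenerate form on $M$, for which $\Sym \fg^\vee$ acts by self-adjoint operators. For $x \in \HH^\bullet(Y_S)$ and $y \in \HH^\bullet(Y_{S'})$, the projection formula gives
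\[ \langle u_{S'S}\, x, y \rangle = \int_{Y_{S \cap S'}} xy = \langle x, u_{SS'}\, y \rangle. \]
Hence $M$ is isomorphic to its dual, and is therefore tilting.

\emph{$M$ is indecomposable.} Suppose $M = M' \oplus M''$. Each nonzero weight space is indecomposable over $\Sym \fg^\vee$, so it lies in one summand. Say $1_\lambda \in M'$. If $b_j \neq \lambda$, then $Y_{\beta_j}$ is projective of dimension $|\beta_j \setminus b_j| > 0$. Its cohomology thus contains a basis vector $u_{\beta_j \beta_k} v_k$ other than $v_j$, and $k < j$ by Lemma \ref{lem:LP}(a). This shows first that $b_1 = \lambda$, and then, by induction on $j$, that every $v_j$ lies in $M'$. So $M' = M$.

The highest weight of $M$ is the $\beta_j$ with $\eta(H_{b_j})$ least, which is $\beta_1 = \lambda$. The vector $1_\lambda$ has degree $\rho - |\lambda| = 0$, as required.
\end{proof}

\section{Twisted quasimaps} \label{sec:qm}

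We now turn to the left-hand side of Theorem \ref{thm:main0}. The twist in that theorem, called $\mathbf{m}_0$ in \cite{MSY}, takes every twisting line bundle to be $\cO_{\PP^1}(1)$. The following definition is written in \cite[Section 5]{MSY} for hypertoric varieties coming from graphs; we state it for any $X$.

\begin{definition}
A \emph{twisted quasimap} of degree $\gamma \in \fg_\Z$ consists of a $G$-bundle of degree $\gamma$ on $\PP^1$, with line bundles $P_e \cong \cO_{\PP^1}(\gamma_e)$ associated to the $\chi_e$, and sections
\[ x_e \in \HH^0(\PP^1, P_e(-1)), \qquad y_e \in \HH^0(\PP^1, P_e^{-1}(-1)) \]
satisfying $\sum_e x_e y_e\, \chi_e = 0$. It is \emph{stable} if its value at a general point of $\PP^1$ is $\eta$-stable. We write $\QM_\gamma$ for the moduli space of stable twisted quasimaps.
\end{definition}

\begin{lemma} \label{lem:qm}
We have $\QM_\gamma \cong W_\gamma \git_\eta G$, where $W_\gamma$ is the sum over $e \in E$ of $|\gamma_e|$ copies of the character $\sign(\gamma_e) \chi_e$.
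\end{lemma}

\begin{proof}
The $G$-bundle of degree $\gamma$ on $\PP^1$ is unique and rigid, and has automorphism group $G$. The space of pairs $(x,y)$ is $W_\gamma$. The equation holds automatically, since $x_e y_e$ is a section of $\cO_{\PP^1}(-2)$. So twisted quasimaps form the stack $[W_\gamma / G]$. The vector $(x,y) \in W_\gamma$ and its value at a general point have nonzero components of the same weights. Hence one is semistable if and only if the other is, and semistability equals stability by genericity.
\end{proof}

\section{The periodic arrangement} \label{sec:periodic}

We recall the setting of \cite[Section 7]{MSY}. Fix $\delta \in \Z^E$ lifting a generic cocharacter of $T$, and an integer $n \gg |\delta|$. The two opposite stability conditions $\pm(\delta, n)$ for $\per X^!$ give two arrangements on $\fg_\R$, indexed by $(e,k) \in E \times \Z$:
\[ f_{e,k} = \chi_e - \delta_e - nk, \qquad f^{\mathrm{op}}_{e,k} = \chi_e + \delta_e + nk. \]
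Both are simple. Indeed, a minimal dependent set of hyperplanes through a point would give a relation $\sum \pm \chi_e = 0$ of minimal support with $\sum \pm \delta_e \in n\Z$. But this sum is nonzero by the genericity of $\delta$, and less than $n$ in absolute value.

For $\alpha \in \{+,-\}^E$, define sign vectors on $E \times \Z$ by
\[
\begin{array}{c|ccc}
 & k<0 & k=0 & k>0 \\ \hline
\alpha^0(e,k) & - & \alpha(e) & + \\
\alpha^\infty(e,k) & + & \alpha(e) & -
\end{array}
\]
and let $\alpha_+$ and $\alpha_-$ be the constant sign vectors on $E$. An element $m \in \Z^E$ acts by $(m \cdot \beta)(e,k) = \beta(e, k - m_e)$. Translation by $n\gamma$ carries a chamber $\beta$ of $f$ to $\partial\gamma \cdot \beta$.

The map $\nu$ sends a bounded chamber of $f^{\mathrm{op}}$ to the bounded chamber of $f$ with the same base. The notation $\nu(\alpha_+^0)$ thus presupposes that $\alpha_+^0$ is a chamber of $f^{\mathrm{op}}$, and we assume this. It holds, for instance, if all $\delta_e > 0$. When $\alpha_+$ is a bounded chamber of the finite arrangement $(f^{\mathrm{op}}_{e,0})$, the chamber $\nu(\alpha_+^0)$ is also written $\nu(\alpha_+)^\infty$ in \cite{MSY}.

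For $N \geq 1$, truncate $f$ to the index set $I = E \times [-N,N]$. Let $T^!_N$ be the graded indecomposable tilting module of highest weight $\nu(\alpha_+^0)$ in the resulting category $\cO$. A weight space of $T^!_{\nu(\alpha_+^0)}$ means the corresponding weight space of $T^!_N$ for $N \gg 0$, and $\grdim$ is its graded dimension in the variable $\tau$. Finally, put
\[ d_\gamma = \rho - |\partial\gamma|. \]

\subsection{Quasimap invariants as weight spaces}

\begin{theorem} \label{thm:main}
If $N \geq |\gamma_e|$ for all $e$, there is a graded isomorphism
\[ e_{\partial\gamma \cdot \alpha_-^\infty} T^!_N \cong \HH^{\bullet - d_\gamma}(\QM_\gamma). \]
Consequently
\[ \Uref(z,\tau) = \sum_{\gamma \in \fg_\Z} \grdim \left( e_{\partial\gamma \cdot \alpha_-^\infty} T^!_{\nu(\alpha_+^0)} \right) z^\gamma \tau^{-d_\gamma}. \]
\end{theorem}

\begin{proof}
We have $f_{e,k}(-x) = -f^{\mathrm{op}}_{e,k}(x)$ and $\alpha_-^\infty = -\alpha_+^0$. So $x \mapsto -x$ carries the chamber $\alpha_+^0$ of $f^{\mathrm{op}}$ onto the chamber $\alpha_-^\infty$ of $f$, which is
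\[ C = \{ x \mid \delta_e - n < \chi_e(x) < \delta_e \text{ for all } e \}. \]
Thus $C$ is nonempty, with compact closure. Set $\ell_{e,k} = f_{e,k}$ for $k \geq 0$ and $\ell_{e,k} = -f_{e,k}$ for $k < 0$. We are then in the situation of Section \ref{sec:chambers}. The map $x \mapsto -x$ preserves the labels of the hyperplanes, and takes the $\eta$-minimum of $\alpha_+^0$ to the $\eta$-maximum of $\overline{C}$. Hence $\nu(\alpha_+^0) = \mu(\lambda) = \lambda$, and $T^!_N \cong M$ by Proposition \ref{prop:tilting}.

The hyperplanes separating $\partial\gamma \cdot \alpha_-^\infty$ from $C$ are
\[ S_\gamma = \{ (e,k) \mid 0 \leq k < \gamma_e \ \text{ or } \ \gamma_e \leq k < 0 \}. \]
There are $|\gamma_e|$ of them for each $e$, and they have $a_{e,k} = \sign(\gamma_e)\chi_e$. So $\C^{S_\gamma} \cong W_\gamma$, and $Y_{S_\gamma} \cong \QM_\gamma$ by Lemma \ref{lem:qm}. In $M$, the group $\HH^j(\QM_\gamma)$ has degree $j + \rho - |S_\gamma| = j + d_\gamma$. This proves the first claim. The second follows because the odd cohomology vanishes.
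\end{proof}

\begin{remark} \label{rem:shift}
In \cite{MSY}, $d_\gamma$ is defined as the stable value of $d(\alpha_+^0, \partial\gamma \cdot \alpha_-^\infty) - d(\alpha_+^0, \nu(\alpha_+^0))$, where $d$ counts sign changes. This is $(|I| - |S_\gamma|) - (|I| - |\lambda|)$, which is our $d_\gamma$. The arXiv text evaluates the constant $|\lambda|$ as $\rk T$. It should be read as $\rk G$, the rank of the torus acting on $X^!$. Using the other constant amounts to shifting the grading of the whole tilting module.
\end{remark}

\subsection{Cells and explicit formulae}

The closed formula is obtained by listing the cells of Lemma \ref{lem:basis}. Let $\bases^!$ be the set of $b \subset E$ such that $(\chi_e)_{e \in b}$ is a basis. Let $\phi_b : \Z^b \to \fg_\Z$ be inverse to $\gamma \mapsto (\gamma_e)_{e \in b}$. Let $\alpha_b \in \{+,-\}^E$ be the chamber of the finite arrangement $(f_{e,0})$ whose $\eta$-minimum is the vertex of $b$, and let $\epsilon_b \in \{0,1\}^E$ be the indicator of its positive entries. Define two subsets of $\Z^b$ by
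\begin{align*}
\smon^b_{\alpha_+} &= \{ s \mid s_e \geq 0 \text{ if } \alpha_b(e) = +, \ \ s_e < 0 \text{ if } \alpha_b(e) = - \}, \\
\smon^b_{\alpha_-} &= \{ r \mid r_e > 0 \text{ if } \alpha_b(e) = +, \ \ r_e \leq 0 \text{ if } \alpha_b(e) = - \},
\end{align*}
and for $k, s \in \Z^b$ put
\[ \psi_b(k,s) = |\partial\phi_b(k)| + |\partial\phi_b(k-s) - \epsilon_b| - |\partial\phi_b(s) + \epsilon_b|. \]

\begin{theorem} \label{thm:explicit}
\[ \Uref(z,\tau) = \sum_{b \in \bases^!} \ \sum_{s \in \smon^b_{\alpha_+},\, r \in \smon^b_{\alpha_-}} \tau^{\psi_b(r+s,s)} z^{\phi_b(s+r)}. \]
\end{theorem}

\begin{proof}
Fix $\gamma$ and take $N \gg 0$. By Lemma \ref{lem:basis}, the coefficient of $z^\gamma$ in $\Uref$ is the sum of $\tau^{2|S_\gamma \setminus \mu(c)|}$ over the positive bases $c \subset S_\gamma$.

A base has the form $c = \{ (e, s_e) \mid e \in b \}$ with $b \in \bases^!$ and $s \in \Z^b$. When $\eta$ is expanded in $(\chi_e)_{e \in b}$, the coefficient of $\chi_e$ has sign $\alpha_b(e)$. So $c$ is positive exactly when $s \in \smon^b_{\alpha_+}$. In that case, writing $\gamma = \phi_b(s+r)$, we have $c \subset S_\gamma$ exactly when $r \in \smon^b_{\alpha_-}$.

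Since $n \gg |\delta|$, the chamber with base $b \times \{0\}$ is $\alpha_b^\infty = \epsilon_b \cdot \alpha_-^\infty$. Translating, $\mu(c)$ is the chamber $m \cdot \alpha_-^\infty$ with $m = \partial\phi_b(s) + \epsilon_b$. Two sign vectors $m \cdot \alpha_-^\infty$ and $m' \cdot \alpha_-^\infty$ differ in $|m - m'|$ places. Therefore
\[ 2|S_\gamma \setminus \mu(c)| = |S_\gamma| + |S_\gamma \sd \mu(c)| - |\mu(c)| = |\partial\gamma| + |\partial\gamma - m| - |m|, \]
which is $\psi_b(r+s,s)$.
\end{proof}

\begin{remark} \label{rem:signs}
Both sign conventions for degrees and for the action of $\Z^E$ occur in \cite{MSY}. Reversing the two together replaces $z$ by $z^{-1}$ on both sides of Theorem \ref{thm:main}. Our choice agrees with the formula for $\psi_b$ and with the example of $T^\vee\PP^2$ in that paper. The general definition of the sets $\smon^b_\alpha$ in its arXiv text gives the negatives of ours.
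\end{remark}

\begin{example}
Let $X = T^\vee\PP^2$, so that $G = \C^\times$, $E = \{1,2,3\}$ and $\chi_e = \eta = 1$. Take $\delta = (1,2,3)$. The periodic arrangement consists of the points $e + nk$ on a line, and $C = (3-n, 1)$. The chambers to the left of $C$ have empty $Y_S$, and the $j$th chamber to the right has $Y_S = \PP^{j-1}$. The weight spaces of the tilting module are thus
\[ \C \ \rightleftarrows\ \C[a]/a^2 \ \rightleftarrows\ \C[a]/a^3 \ \rightleftarrows\ \cdots, \]
with multiplication by $a$ going right and the quotient map going left. Every third term is the cohomology of a quasimap space $\QM_\gamma = \PP^{3\gamma - 1}$, and $d_\gamma = 1 - 3\gamma$ for $\gamma > 0$. For $b = \{e\}$ we have $|\epsilon_b| = e$ and $\psi_b(r+s,s) = 6r - 2e$. Hence
\[ \Uref(z,\tau) = \frac{z\,(1 + \tau^2 + \tau^4)}{(1-z)(1-\tau^6 z)}, \]
in agreement with \cite[Example 1]{MSY}.
\end{example}

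\end{document}
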